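\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[A short proof of the block theorem]
{A short proof of the block theorem for homogeneous effect algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homogeneous effect algebras, introduced by Jen\v ca in 2001, are a common
generalization of orthoalgebras and lattice ordered effect algebras. Jen\v ca
proved that their blocks, that is, their maximal sub-effect algebras with the
Riesz decomposition property, are exactly the maximal internally compatible
sets containing $1$. Hence every finite compatible set lies in a block, and the
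blocks cover the algebra. We give a short self-contained proof, based on one
decomposition lemma and a maximality argument inside a generated subalgebra.
We also show that an infinite compatible set need not lie in a block, even in
an orthoalgebra. This answers a question of Jen\v ca in the negative.
\end{abstract}

\keywords{effect algebra, block, compatibility, Riesz decomposition property}
\subjclass{Primary 06C15; Secondary 03G12}

\maketitle

\section{Introduction}

Effect algebras were proposed by Foulis and Bennett \cite{FB} as an algebraic
model of unsharp quantum events. One way to study them is to cover them by
subalgebras that behave classically. For orthomodular lattices and
orthoalgebras, Boolean algebras play this role. Rie\v canov\'a \cite{R} showed
that for lattice ordered effect algebras it is played by MV-algebras, which
arise as the maximal pairwise compatible subsets.

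Jen\v ca \cite{J} unified these results by means of homogeneous effect
algebras. His main theorem \cite[Theorem 3.11, Corollaries 3.12 and 3.13]{J}
identifies the blocks of such an algebra with the maximal internally compatible
sets containing $1$. It shows that each finite compatible set, and so each
element, lies in a block. Pulmannov\'a \cite{P} and Niederle and Paseka
\cite{NP} went on to find conditions for a covering by MV-algebras.
Rie\v canov\'a and Marinov\'a \cite{RM} extended the covering by blocks to
generalized effect algebras, and Dvure\v censkij \cite{D} applied the theorem
to observables. We know of no proof of the theorem other than the original one.

The difficulty is that an internally compatible set has to contain its own
orthogonal covers. To adjoin one element, one refines the covers; the new
pieces must then be adjoined and covered in turn. In \cite{J} this is handled
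by a closure built in infinitely many stages, an inductive refinement procedure
that records where the pieces lie (Proposition 3.2 there), and a double
induction showing that the closure preserves internal compatibility
(Proposition 3.7 there).

\begin{question}
Can the theorem be proved without keeping track of where the covers lie?
\end{question}

We show that it can. Given an internally compatible set $M$, we first pass to
the smallest sub-effect algebra $N\supseteq M$ that is closed in the sense of
Definition \ref{closed}. Then we extend $M$ to a maximal compatible subset
\emph{of the algebra $N$}. For plain compatibility, elements can be adjoined
with no condition on the pieces, and it follows quickly that this maximal set
is a closed sub-effect algebra. So it is all of $N$. This replaces the staged
closure and both inductive constructions.

The proof, in Section 3, uses only the elementary arithmetic of effect algebras
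and Zorn's lemma. Its local computations come from \cite{J}; they are proved
again here and credited at the end of that section. In the last section we show
that the passage to $N$ cannot be omitted.

\section{Definitions and basic facts}

An \emph{effect algebra} is a set $E$ with constants $0,1$ and a commutative,
associative partial operation $\oplus$, such that each $a$ has exactly one $a'$
with $a\oplus a'=1$, and $a\oplus 1$ exists only for $a=0$. In the commutative
and associative laws, either side exists whenever the other does. We write
$a\perp b$ if $a\oplus b$ exists. If $a\oplus c=b$, we write $a\leq b$ and
$c=b\ominus a$. The operation $\oplus$ is cancellative, $\leq$ is a partial
order, and $a\perp b$ iff $a\leq b'$ \cite{FB}. An existing finite sum may be
reordered and regrouped. If terms are omitted or decreased, the sum still
exists and does not increase.

A \emph{sub-effect algebra} is a subset that contains $1$ and is closed under
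$\ominus$. It is then closed under $'$ and $\oplus$, and its order and
operations are the restrictions of those of $E$.

A finite family $C=(c_i)_{i\in I}$ is \emph{orthogonal} if its sum exists. For
$J\subseteq I$ we put $c_J=\bigoplus_{j\in J}c_j$, with $c_\emptyset=0$. The
family $C$ \emph{covers} the elements $c_J$, and any set of such elements. A set
$M\subseteq E$ is \emph{compatible} (in $E$) if each finite subset of $M$ is
covered by an orthogonal family of elements of $E$. It is \emph{internally
compatible} if these families can be chosen in $M$. Both properties pass to
unions of chains. By Zorn's lemma, a set with either property lies in a maximal
set with the same property.

We say that $a$ \emph{decomposes over} $(c_j)_{j\in J}$ if
$a=\bigoplus_{j\in J}a_j$ for some $a_j\leq c_j$. In that case we may
\emph{split $C$ along $a$}: for each $j\in J$, replace $c_j$ by the pair
$(a_j,\ c_j\ominus a_j)$. The new family is orthogonal, has the same sum, and
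covers everything that $C$ covers. It also covers $a$ and $c_J\ominus a$, the
sums of the first and of the second members of the pairs.

\begin{definition}[\cite{J}]
Consider the following condition on elements $u\leq v_1\oplus v_2$ of $E$:
\begin{equation}\label{riesz}
u=u_1\oplus u_2\quad\text{for some }u_1\leq v_1,\ u_2\leq v_2.
\end{equation}
If it always holds, $E$ has the \emph{Riesz decomposition property} (RDP). If
it holds whenever $u\perp(v_1\oplus v_2)$, then $E$ is \emph{homogeneous}. A
\emph{block} of $E$ is a sub-effect algebra that is maximal among those with
RDP.
\end{definition}

\begin{definition}\label{closed}
A sub-effect algebra $N$ of $E$ is \emph{closed} (in $E$) if, for all $a\in E$
and $b\in N$, the conditions $a\leq b$ and $a\perp b$ imply $a\in N$.
\end{definition}

The algebra $E$ is closed, and so is any intersection of closed sub-effect
algebras. Thus every subset of $E$ lies in a smallest closed sub-effect
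algebra.

\section{Blocks and internally compatible sets}

We begin with a decomposition lemma and two consequences, which concern plain
compatibility only. Internal compatibility first appears in Proposition
\ref{generated}.

\begin{lemma}\label{decomp}
Let $C=(c_i)_{i\in I}$ be an orthogonal family in a homogeneous effect algebra,
let $J\subseteq I$, and let $a\leq c_J$. Then $a$ decomposes over
$(c_j)_{j\in J}$ in each of the following cases.
\begin{enumerate}
\item[(a)] $a\perp c_J$.
\item[(b)] $C$ covers $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $J=\emptyset$, then $a=0$. Otherwise pick $k\in J$. Homogeneity gives
$a=a_k\oplus r$ with $a_k\leq c_k$ and $r\leq c_{J\setminus\{k\}}$. Since
$a\perp c_J$, also $r\perp c_{J\setminus\{k\}}$, and induction on $|J|$ applies
to $r$.

(b) Let $a=c_K$. Cancelling $c_{K\cap J}$ in $c_K\leq c_J$ gives
$c_{K\setminus J}\leq c_{J\setminus K}$. These two elements are orthogonal,
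because their index sets are disjoint. By (a),
$c_{K\setminus J}=\bigoplus_{j\in J\setminus K}a_j$ with $a_j\leq c_j$. For
$j\in K\cap J$, put $a_j=c_j$.
\end{proof}

\begin{proposition}\label{maximal}
A maximal compatible subset $P$ of a homogeneous effect algebra is a closed
sub-effect algebra.
\end{proposition}
\begin{proof}
Any orthogonal family $(c_i)_{i\in I}$ can be extended by $(c_I)'$. So
$P\cup\{1\}$ is compatible, and $1\in P$.

Let $a\leq b\in P$, where either $a\perp b$ or $a\in P$. It suffices to show
that $a$ and $b\ominus a$ belong to $P$. Given a finite $F\subseteq P$, choose a
cover $C$ of $F\cup\{b\}$ that also covers $a$ if $a\in P$. Write $b=c_J$. By
Lemma \ref{decomp}, $a$ decomposes over $(c_j)_{j\in J}$. Splitting $C$ along
$a$ gives a cover of $F\cup\{a,b\ominus a\}$. Hence $P\cup\{a,b\ominus a\}$ is
compatible, and so it equals $P$.
\end{proof}

\begin{proposition}\label{rdp}
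An effect algebra has RDP iff it is homogeneous and compatible in itself. In
particular, every sub-effect algebra with RDP is internally compatible.
\end{proposition}
\begin{proof}
Assume RDP. Homogeneity is a special case. By repeated use of (\ref{riesz}),
every element decomposes over every orthogonal family with sum $1$. To cover a
finite set, start with the one-term family whose member is $1$ and split along
each element of the set in turn.

Conversely, let $u\leq v=v_1\oplus v_2$. Take a cover $C$ of $\{u,v_1,v\}$, with
$v=c_J$. By Lemma \ref{decomp}(b), $v_1$ decomposes over $(c_j)_{j\in J}$. After
splitting along $v_1$ and renaming, we have $v=c_J$, $v_1=c_K$ and
$v_2=c_{J\setminus K}$ for some $K\subseteq J$, and $C$ still covers $u$. By
Lemma \ref{decomp}(b) again, $u=\bigoplus_{j\in J}a_j$ with $a_j\leq c_j$. Then
$u_1=\bigoplus_{j\in K}a_j$ and $u_2=\bigoplus_{j\in J\setminus K}a_j$ satisfy
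(\ref{riesz}).
\end{proof}

\begin{proposition}\label{generated}
Let $M$ be an internally compatible subset of a homogeneous effect algebra $E$.
Then the smallest closed sub-effect algebra $N$ containing $M$ has RDP.
\end{proposition}
\begin{proof}
First, $N$ is homogeneous. Indeed, let $u,v_1,v_2\in N$, with $u$ below and
orthogonal to $v_1\oplus v_2$. Choose $u_1,u_2\in E$ as in (\ref{riesz}). Being
below $u$, they too are below and orthogonal to $v_1\oplus v_2$, so they lie in
$N$.

Since $M$ has covers in $M\subseteq N$, it is compatible in the effect algebra
$N$. Extend it to a maximal compatible subset $P$ of that effect algebra. By
Proposition \ref{maximal} applied to $N$, the set $P$ is a closed sub-effect
algebra of $N$. It is also closed in $E$: an element of $E$ below and orthogonal
to some $b\in P$ lies in $N$, as $N$ is closed in $E$, and therefore in $P$.

By minimality of $N$, we get $P=N$. Thus $N$ is compatible in itself, and
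Proposition \ref{rdp} applies.
\end{proof}

\begin{theorem}[Jen\v ca]\label{main}
Let $E$ be a homogeneous effect algebra.
\begin{enumerate}
\item[(a)] The blocks of $E$ are exactly its maximal internally compatible
subsets. Each of them contains $1$ and is closed.
\item[(b)] Every internally compatible set and every finite compatible set is
contained in a block.
\item[(c)] $E$ is the union of its blocks.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $B$ be a maximal internally compatible set. By Proposition \ref{rdp},
any sub-effect algebra with RDP that contains $B$ equals $B$. By Proposition
\ref{generated}, there is a closed one. So $B$ is a closed block. Conversely, a
block is internally compatible and hence lies in a maximal internally
compatible set. That set is a block as well, so the two coincide.

(b) The first claim follows from (a) and Zorn's lemma. If $(c_i)_{i\in I}$
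covers a finite set $F$, then it covers $F\cup\{c_i:i\in I\}$, which is
therefore internally compatible.

(c) Apply (b) to the singletons.
\end{proof}

\begin{corollary}
The following conditions on an effect algebra $E$ are equivalent.
\begin{enumerate}
\item[(a)] $E$ is homogeneous.
\item[(b)] Each finite compatible set lies in a block.
\item[(c)] The members of each three-term orthogonal family lie in a common
sub-effect algebra with RDP.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{main} shows that (a) implies (b). An orthogonal family covers its
members, so (b) implies (c). Assume (c), and let $u$ be below and orthogonal to
$v_1\oplus v_2$. Then $(u,v_1,v_2)$ is orthogonal, and (\ref{riesz}) holds in
the sub-effect algebra given by (c).
\end{proof}

This recovers \cite[Corollary 3.14]{J}, whose other conditions lie between (b)
and (c).

\medskip
\noindent\textbf{Remark.}
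The following ingredients are due to Jen\v ca. Closedness is his condition
$F=\overline F$, and the first paragraph of the proof of Proposition
\ref{generated} is \cite[Proposition 3.10]{J}. Lemma \ref{decomp}(a) is
\cite[Proposition 2.3]{J}, and the statement of Proposition \ref{rdp} is
\cite[Theorem 3.5]{J}. The cancellation in Lemma \ref{decomp}(b) is used in
\cite[Proposition 3.2]{J} to move one index at a time. The two uses of
splitting in Proposition \ref{maximal} have counterparts in
\cite[Corollary 3.3 and Proposition 3.7]{J}. Obtaining subalgebras from maximal
compatible sets is a classical device, used for instance in \cite{R}. What we
add is the argument that $P=N$ in Proposition \ref{generated}. It makes the
one-step Lemma \ref{decomp} sufficient for the whole theorem.

\section{A counterexample}

This section is not needed for Theorem \ref{main}. Proposition \ref{maximal}
suggests that the maximal compatible subsets of $E$ itself might be blocks.
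This amounts to \cite[Question 3.15]{J}, which asks whether every compatible set
lies in a block. The answer is negative, even for orthoalgebras. Recall that an
\emph{orthoalgebra} is an effect algebra in which $u\perp u$ forces $u=0$. It is
homogeneous, since $u\leq v$ and $u\perp v$ imply $u\perp u$.

\begin{example}
Consider the triples $(S,p,q)$ with $S\subseteq\{1,2,3,4\}$ and
$p,q\in\{0,1,2\}$. They form a product effect algebra, under disjoint union in
the first component and addition, defined when the result is at most $2$, in the
other two. Put
$$
L=\{(S,p,q):|S|=p+q\}.
$$
This set contains the unit and is closed under $\ominus$. It is an orthoalgebra,
because a triple orthogonal to itself has $S=\emptyset$ and so $p=q=0$. (It is a
presentation of the well-known Fraser cube.) It has the sub-effect algebras
\begin{align*}
A_1&=\{(S,\,|S\cap\{1,2\}|,\,|S\cap\{3,4\}|):S\subseteq\{1,2,3,4\}\},\\
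A_2&=\{(S,\,|S\cap\{3,4\}|,\,|S\cap\{1,2\}|):S\subseteq\{1,2,3,4\}\},
\end{align*}
both isomorphic to the Boolean algebra $2^4$.

Let $E$ consist of the sequences in $L$ with all but finitely many terms in
$A_1$. With termwise operations, $E$ is an orthoalgebra. Let $M$ consist of the
members of $E$ with all terms in $A_2$. Each finite subset of $M$ lies, for some
$n$, in the Boolean sub-effect algebra $A_2^n\times A_1\times A_1\times\cdots$
of $E$. Hence $M$ is compatible.

Suppose that $M$ lies in a sub-effect algebra $B$ of $E$ with RDP. The constant
sequences $a$ and $b$ with values $(\{1,3\},1,1)$ and $(\{1,4\},1,1)$ belong to
$M$, since both values are in $A_1\cap A_2$. From $a\leq b\oplus b'$ we get
$a=d\oplus e$ with $d,e\in B$, $d\leq b$ and $e\leq b'$. Every term of $d$ then
has first component $\{1\}$. As $d\in E$, some term $d_n$ lies in $A_1$, so
$d_n=(\{1\},1,0)$.

Let $x\in M$ have $n$-th term $(\{1\},0,1)$ and all other terms zero. It is a
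minimal nonzero element of $E$. So RDP, applied in $B$ to $x\leq d\oplus d'$,
gives $x\leq d$ or $x\leq d'$. In the $n$-th term, the former fails in the third
component and the latter fails in the first. Thus $M$ lies in no block.
\end{example}

A maximal compatible subset of $E$ containing this $M$ is therefore a closed
sub-effect algebra without RDP. So in Proposition \ref{generated} one cannot
simply rely on maximal compatible subsets of $E$ in place of $N$, and in Theorem
\ref{main}(b) the word ``finite'' cannot be dropped.

\end{document}
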